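\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\ds}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\hc}{\widehat c}
\newcommand{\bc}{\bar c}
\newcommand{\hS}{\widehat S}
\newcommand{\stab}{\overset{\mathcal{L}-s}{\longrightarrow}}
\newcommand{\toP}{\overset{\PP}{\longrightarrow}}

\newtheorem{assumption}{Assumption}
\newenvironment{Assump}[1]{\renewcommand\theassumption{#1}\assumption}{\endassumption}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
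\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{remk}{Remark}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}

\title{Optimal Rates and Efficient Inference for Volatility Functionals\\ from Asynchronous Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate smooth functionals $\int g(c(t))\ds t$ of the spot volatility matrix of a continuous It\^o semimartingale whose components are observed at different times. The Fourier transform method gives a centered limit theorem at rates slower than $n^{2/5}$, for periodic volatility of H\"older regularity $\alpha>1/2$. We prove a centered and feasible limit theorem at the rate $n^{1/2}$. It covers Poisson sampling, arbitrary semimartingale volatility, and rough volatility with Hurst index above $1/4$. We also find the minimax rate for every $\alpha\in(0,1]$. The error is of order $n^{-1/2}\vee n^{-2\alpha/(1+2\alpha)}$ if volatility may depend on the price in an arbitrary adapted way, and of order $n^{-1/2}\vee n^{-2\alpha}$ if leverage is absent or locally linear. Finally, we identify and attain the efficiency bound, which takes one form for $\alpha\ge1/2$ and another for $1/4<\alpha<1/2$.
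\end{abstract}

\section{Introduction}
The spot volatility matrix $c(t)$ of a price process can be recovered from high-frequency data only at a nonparametric rate. Its integrated functionals
\begin{equation}\label{def.S}
S(g)=\int_0^1 g(c(t))\ds t
\end{equation}
can often be estimated much more precisely. Quarticity, integrated betas, correlations and eigenvalues are all of this form. Most of these quantities involve several assets, and different assets do not trade at the same instants. This paper determines how well (\ref{def.S}) can be estimated from about $n$ asynchronous observations of each asset.

\textit{What is known for synchronous data?} Following the block method of \cite{mz09}, \cite{jr13} obtained a bias-corrected plug-in estimator with rate $n^{1/2}$ when $c$ is an It\^o semimartingale. Its variance attains the bound of \cite{cdg13}. Variants are due to \cite{llx19}, \cite{fpw24} and, for quarticity, \cite{g26}. \cite{ll21} added long-memory volatility and irregular sampling, and \cite{rsw17} derived nonparametric bounds under irregular sampling. For rough volatility, \cite{chlrs24} developed inference on the Hurst index.

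\textit{What is known for asynchronous data?} Linear $g$ is handled at rate $n^{1/2}$ by \cite{hy05,hy11}. For parametric bivariate diffusions, \cite{oy14} and \cite{o15} established efficient estimation. With microstructure noise the optimal rate drops to $n^{1/4}$; see \cite{bhmr14} and \cite{cmz20}. The closest work is \cite{c19}, which treats nonlinear $g$ without noise by Fourier plug-ins. Its Theorem 3 is a centered limit theorem with rate $N^{1/2}$, $N=o(n^{4/5})$. It assumes that $c$ is H\"older continuous of order $\alpha>1/2$, that $c(0)=c(1)$, and that all sampling gaps are comparable. At the rates $n^{2/5}$ and $n^{1/2}$ that estimator is biased. We know of no centered root-$n$ theory for general $g$ and nonparametric $c$ under asynchronous sampling.

\textit{What does this paper add?} We replace the Fourier plug-in by a second-order expansion of $g$ around a lagged pilot estimate. No synchronization or imputation is needed. The results are the following:
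\begin{enumerate}
\item \textit{Root-$n$ inference} (theorem \ref{thm.clt}). A centered stable limit theorem holds at rate $n^{1/2}$ for $g\in\mathcal C^2$. The volatility may be any semimartingale plus an adapted process of regularity $\alpha>1/2$. Periodicity is not needed, Poisson sampling is allowed, and the studentized version requires no convergence of the sampling scheme. For $g\in\mathcal C^3$ the theorem extends to rough volatility with $\alpha>1/4$, provided leverage is locally linear.
\item \textit{Minimax rates for all $\alpha$} (theorem \ref{thm.rate}). The threshold for root-$n$ estimation is $\alpha=1/4$ under locally linear leverage and $\alpha=1/2$ under arbitrary leverage. So the threshold $1/2$ in \cite{c19} cannot be lowered in that model, by any estimator.
\item \textit{Efficiency} (theorem \ref{thm.eff}). We find the local asymptotic minimax variance for every $\alpha>1/4$ and attain it.
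\end{enumerate}

Several ingredients are borrowed. The local statistics are those of \cite{hy05}. Second-order corrections of a pilot, and the threshold $1/4$, are familiar from \cite{br88}, \cite{bm95} and \cite{rltv08}. Weighting by a local Fisher information follows \cite{bhmr14}, with the Gaussian quasi-likelihood of \cite{oy14}. The lower bound $n^{-2\alpha}$ uses a perturbation that the design cannot see, as in \cite{wbcl08}. The lower bound under arbitrary leverage uses the mimicking theorem of \cite{g86} for Gaussian mixtures, a device known from \cite{bm02}.

The remaining sections are arranged as follows:
\begin{itemize}
\item section \ref{sec:setting} collects notation and assumptions;
\item section \ref{sec:method} constructs the estimators;
\item section \ref{sec:consistency} decomposes the estimation error and gives the minimax rates;
\item section \ref{sec:clt} gives the limit theorem and the efficiency bounds.
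\end{itemize}
The proofs are in the appendices.

\section{Setting}\label{sec:setting}
On a filtered probability space satisfying the usual conditions, with $\F=\F_1$, let
\begin{equation}\label{def.X}
X(t)=X(0)+\int_0^t b(u)\ds u+M(t),\qquad M(t)=\int_0^t\sigma(u)\ds W(u),\qquad t\in[0,1].
\end{equation}
Here $X$ is $\R^d$-valued, $W$ is a Brownian motion of dimension $d'\ge d$, the processes $b,\sigma$ are progressive, and $c=\sigma\sigma^\T$. The function $g$ is real-valued and defined on an open convex set $\OO$ of symmetric matrices. Vector-valued $g$ is covered by the Cram\'er--Wold device, since our estimators are linear in $g$. A function that is smooth only near a given compact set containing the range of $c$, as in \cite{c19}, is covered after multiplication by a cut-off.

\subsection{Notations}
We write $|\cdot|$ for the Frobenius norm or the length of an interval, $\langle\cdot,\cdot\rangle$ for the Frobenius inner product, and $\|\cdot\|_p$ for the $L^p(\PP)$ norm. The gradient $\nabla g=(\partial_{jl}g)$ is a symmetric matrix and $\nabla^2g[\cdot,\cdot]$ is a bilinear form. The arrow $\stab$ denotes stable convergence in law, and $\mathcal{MN}(0,V)$ is the centered mixed normal law with conditional variance $V$. Constants $K$ may change from line to line and do not depend on $n$. For the data:
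\begin{itemize}
\item the observation times of $X_j$ include $0$ and $1$, and they cut $(0,1]$ into a family $\mathcal T_j$ of left-open intervals;
\item $X_j(I)$ is the increment of $X_j$ over $I\in\mathcal T_j$;
\item $\Delta(n)$ is the largest length of an interval in $\bigcup_j\mathcal T_j$;
\item the \textit{pooled times} are the times at which at least one component is observed.
\end{itemize}
Observing $0$ and $1$ is only a convention, as the estimators use no data near the endpoints.

\subsection{Assumptions}
We treat the observation times as deterministic; see remark \ref{remk.random} for random times.

\begin{Assump}{T}[temporal spacing]\label{a.T}
There is a sequence $1\le k^0_n=n^{o(1)}$ such that, for every $j$ and every interval $J\subset[0,1]$ with $|J|\ge k_n^0/n$,
\[
\#\{I\in\mathcal T_j: I\cap J\ne\emptyset\}\le Kn|J|,\qquad \sum_{I\in\mathcal T_j,\ I\cap J\neq\emptyset}|I|^2\le K|J|/n .
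\]
\end{Assump}
This implies $(n\Delta(n))^2\le Kk_n^0$. If all gaps are of order $1/n$, as in \cite{c19}, it holds with $k_n^0=1$. Some of the lower bounds use a stronger condition, which holds for instance for equidistant grids that coincide or are evenly interlaced.

\begin{Assump}{Q}[quasi-uniform pooled times]\label{a.Q}
$\Delta(n)\le K/n$, and distinct pooled times are at least $1/(Kn)$ apart.
\end{Assump}

\begin{Assump}{U}[boundedness]\label{a.U}
$|b|\le K$, and $c$ is c\`adl\`ag with values in a compact convex set $\s\subset\OO$.
\end{Assump}

\begin{Assump}{V-$\alpha$}[volatility regularity]\label{a.V}
For some $\alpha\in(0,1]$ and all $s<t$,
\[
\Big\|\sup_{s\le u\le t}|c(u)-c(s)|\Big\|_4\le K(t-s)^\alpha .
\]
\end{Assump}

\begin{Assump}{SM}[semimartingale plus a smoother process]\label{a.SM}
$c=c^{\rm m}+c^{\rm v}+c^{\rm h}$. Here $c^{\rm m}$ is a square-integrable martingale, $c^{\rm v}$ is adapted with total variation at most $K$, and $c^{\rm h}$ is adapted and satisfies the bound of assumption \ref{a.V} with an exponent greater than $1/2$.
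\end{Assump}

\begin{Assump}{L-$\alpha$}[locally linear leverage]\label{a.L}
For all $s<t$ we have $\|\sigma(t)-\sigma(s)\|_4\le K(t-s)^\alpha$, and there is an $\F_s$-measurable kernel $\psi_{s,t}$ with
\[
\Big\|c(t)-\E[c(t)\mid\F_s]-\int_s^t\psi_{s,t}(u)\ds W(u)\Big\|_2\le K(t-s)^{2\alpha}.
\]
\end{Assump}

\begin{remk}
If $\sigma$ is independent of $W$ and we include it in $\F_0$, the last display holds with $\psi=0$. Next let $\sigma=f(Y)$, where $f$ and its first two derivatives are bounded and $Y(t)=Y(0)+\int_0^tG(t,u)\ds W(u)$ with deterministic $G$. Suppose that $Y$ satisfies the bound of assumption \ref{a.V}; then $\int_s^t|G(t,u)|^2\ds u\le K(t-s)^{2\alpha}$. A Taylor expansion of $ff^\T$ at $\E[Y(t)\mid\F_s]$ gives assumption \ref{a.L}. This covers fractional volatility with Hurst index $\alpha$ and any correlation with the price.
\end{remk}

Assumptions are said to hold \textit{locally} if, for each $\e>0$, they hold for another process of the form (\ref{def.X}) on the same space, whose pair $(X,c)$ agrees with the given one with probability at least $1-\e$. By the usual stopping argument, assumptions \ref{a.U} and \ref{a.SM} hold locally if $b$ is locally bounded and $c$ is any semimartingale whose values and left limits lie in $\OO$.

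\section{Second-Order Method}\label{sec:method}
The estimator is built in three steps:
\begin{enumerate}
\item compute covariance statistics on short blocks;
\item expand $g$ to second order around a pilot computed from an earlier long block;
\item reduce the variance by control variates.
\end{enumerate}
Let $1/h$ and $m\ge5$ be integers, and put $\delta=h/m$, $k=n\delta$ and $t_i=i\delta$. The short blocks are $J_i=(t_{i-1},t_i]$. The long blocks correspond to the index sets $G_q=\{qm+1,\dots,(q+1)m\}$. Unless stated otherwise, sums run over $q=3,\dots,1/h-2$ and $i\in G_q$. We write $\E_i=\E[\,\cdot\mid\F_{t_i}]$.

\subsection{Local covariance by overlapping increments}
Define the symmetric matrix $\hc_i$ by
\begin{equation}\label{def.chat}
\hc_{i,jl}=\frac1\delta\sum_{I\in\mathcal T_j,\ I'\in\mathcal T_l,\ I\cap I'\ne\emptyset}\frac{|I\cap I'\cap J_i|}{|I\cap I'|}\,X_j(I)\,X_l(I').
\end{equation}
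Each Hayashi--Yoshida product is thus shared among the blocks in proportion to its overlap with them. If $\Delta(n)\le\delta$, then $\hc_i$ involves only increments within $(t_{i-2},t_{i+1}]$.

\subsection{Volatility functionals by a lagged expansion}
For $i\in G_q$ the \textit{pilot} is $a_i=m^{-1}\sum_{r\in G_{q-2}}\hc_r$. If this is not in $\OO$, we replace it by a fixed element of $\OO$. The pilot is $\F_{t_{i-5}}$-measurable and is constant on $G_q$. The basic estimator is
\begin{equation}\label{def.Shat}
\hS^0=\delta\sum_i\Big\{g(a_i)+\big\langle\nabla g(a_i),\hc_i-a_i\big\rangle+\frac12\nabla^2g(a_i)\big[\hc_i-a_i,\ \hc_{i-3}-a_i\big]\Big\}.
\end{equation}
The two factors in the last term use disjoint increments, so no squared noise term appears.

\subsection{Variance reduction by control variates}
Let $Y_i$ be the vector of all increments $X_j(I)$ with $I\subset J_i$, indexed by the pairs $(j,I)$. For a bounded function $f$ with values in the symmetric matrices, and for $a\in\OO$, define matrices by their $((j,I),(l,I'))$ entries:
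\[
\Sigma_i(f):\ \int_{I\cap I'}f_{jl}(t)\ds t,\qquad\qquad A_i^0(a):\ \delta^{-1}\,\partial_{jl}g(a)\,\mathbf 1_{\{I\cap I'\neq\emptyset\}} .
\]
Thus $Y_i^\T A^0_i(a)Y_i$ is the part of $\langle\nabla g(a),\hc_i\rangle$ that comes from increments inside $J_i$.

Let $\mathcal H^*$ be the space of constant $f$ and $\mathcal H^\dagger$ the space of all bounded $f$. For $\bullet\in\{*,\dagger\}$ and positive definite $a$, let $A_i^\bullet(a)$ be the symmetric matrix $A$ that minimizes $\tr[(A\Sigma_i(a))^2]$ subject to
\begin{equation}\label{constraint}
\tr\big[(A-A_i^0(a))\Sigma_i(f)\big]=0\qquad\text{for all }f\in\mathcal H^\bullet .
\end{equation}
For $\bullet\in\{0,\dagger,*\}$ define
\begin{gather}
\hS^\bullet=\hS^0+\delta\sum_iY_i^\T\big[A_i^\bullet(a_i)-A_i^0(a_i)\big]Y_i,\qquad v_i^\bullet(a)=2k\tr\big[(A_i^\bullet(a)\Sigma_i(a))^2\big],\label{def.Sbullet}\\
V_n^\bullet=\int_0^1v^\bullet_{\lceil t/\delta\rceil}(c(t))\ds t,\qquad \widehat V_n^\bullet=\delta\sum_iv_i^\bullet(a_i).\label{def.V}
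\end{gather}
Clearly $v_i^*\le v_i^\dagger\le v_i^0$. The normalized Fisher information of $Y_i$ in the direction $H$ is
\[
\I_i(a)[H]=\frac1{2k}\tr\big[(\Sigma_i(a)^{-1}\Sigma_i(H))^2\big].
\]
Write $\Sigma=\Sigma_i(a)$. The constraint (\ref{constraint}) fixes the orthogonal projection of $\Sigma^{1/2}A\Sigma^{1/2}$ on the space $\{\Sigma^{-1/2}\Sigma_i(H)\Sigma^{-1/2}:H\in\mathcal H^\bullet\}$, and the minimizer equals that projection. Hence, for $\bullet\in\{*,\dagger\}$,
\begin{equation}\label{dual}
v_i^\bullet(a)=\max_{H\in\mathcal H^\bullet}\Big\{2\tr\big[A_i^0(a)\Sigma_i(H)\big]-\I_i(a)[H]\Big\},
\end{equation}
and $A_i^\bullet(a)=(2k)^{-1}\Sigma^{-1}\Sigma_i(H)\Sigma^{-1}$ at a maximizer $H$.

For the limit theorem we choose
\begin{equation}\label{cond.k}
k/k_n^0\to\infty,\qquad k=n^{o(1)},\qquad\text{and}\qquad h\asymp n^{-2/3}\log n\quad\text{if }g\in\mathcal C^3.
\end{equation}
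This choice does not depend on $\alpha$. If $g$ is only $\mathcal C^2$, let $\varpi(x)$ be $x$ plus the modulus of continuity of $\nabla^2g$ on a compact convex subset of $\OO$. For each such subset we then require
\begin{equation}\label{cond.h}
hn^{1/2}\to0,\qquad \varpi\big((nh)^{-1/2}\big)\big/\big(hn^{1/2}\big)\to0 .
\end{equation}
This holds whenever $hn^{1/2}\to0$ slowly enough. For $g\in\mathcal C^3$ it follows from (\ref{cond.k}).

\begin{algo}
Choose $k$ and $h$ by (\ref{cond.k}) and (\ref{cond.h}). Then:
\begin{enumerate}
\item compute the $\hc_i$ by (\ref{def.chat}), and average them to obtain the pilots;
\item compute $\hS^0$ by (\ref{def.Shat});
\item on each short block, solve the least squares problem (\ref{dual}), with $\bullet=\dagger$ if volatility may be rough and $\bullet=*$ otherwise;
\item report $\hS^\bullet$ with standard error $(\widehat V_n^\bullet/n)^{1/2}$.
\end{enumerate}
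\end{algo}

\section{Consistency and Rates of Convergence}\label{sec:consistency}
\subsection{Components of the estimation error}
Let $Pc$ be obtained from $c$ by averaging each entry $c_{jl}$ over the cells $I\cap I'$, with $I\in\mathcal T_j$ and $I'\in\mathcal T_l$. It\^o's formula gives
\begin{equation}\label{decomp.chat}
\hc_i=\bc_i+\xi_i+\beta_i,\qquad \bc_i=\frac1\delta\int_{J_i}Pc(t)\ds t,
\end{equation}
where $\xi_i$ is a double integral with respect to $M$ and $\beta_i$ collects the drift terms; see (\ref{ito}). Put
\[
D_i=\nabla g(a_i),\qquad Q_i=\tfrac12\nabla^2g(a_i),\qquad \rho=h^\alpha+(nh)^{-1/2}.
\]

\begin{prop}\label{prop.exp}
Assume \ref{a.T}, \ref{a.U}, $g\in\mathcal C^2$, $k\ge k_n^0$ and $\Delta(n)\le\delta$. Assume either \ref{a.V}, or \ref{a.SM} with the convention $\alpha=1/2$. Take as pilots the projections of the averages $m^{-1}\sum\hc_r$ on a compact convex set $\s'$ with $\s\subset\s'\subset\OO$. Then
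\begin{equation}\label{expansion}
\hS^0-S(g)=\delta\sum_i\langle D_i,\xi_i+\beta_i\rangle+\Lambda+R,\qquad \Lambda=\delta\sum_i\E_{i-5}\,Q_i\big[\bc_i-c(t_{i-5}),\xi_{i-3}\big],
\end{equation}
where
\begin{equation}\label{bound.R}
\E|R|\le K\Big\{h+R_g+\delta^{2\alpha}+\Delta(n)h^{\alpha-1}+\rho^2/m+n^{-1/2}\big(\rho+k^{-1/2}+\delta^{\alpha/2}\big)\Big\}.
\end{equation}
One can take $R_g=h^{2\alpha}+(nh)^{-1}\varpi((nh)^{-1/2})$. Under \ref{a.V} with $g\in\mathcal C^3$, one can take $R_g=\rho^3$. The leverage term $\Lambda$ obeys the following bounds, the last one as $\delta\to0$:
\begin{center}
\begin{tabular}{l|c|c|c}
assumption & \ref{a.V} & \ref{a.V} and \ref{a.L} & \ref{a.SM}\\ \hline
$\E|\Lambda|$ & $\le K\delta^\alpha k^{-1/2}$ & $\le K\delta^{2\alpha}$ & $o(n^{-1/2})$
\end{tabular}
\end{center}
\end{prop}

\subsection{Minimax rates}
Fix $\s$ and the constants in the assumptions. Let $\mathcal P_\alpha$ be the class of all models (\ref{def.X}) that satisfy \ref{a.U} and \ref{a.V}. Let $\mathcal P_\alpha^{\rm L}$ be the subclass that also satisfies \ref{a.L}.

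\begin{thm}\label{thm.rate}
Assume \ref{a.Q} and $g\in\mathcal C^3$. Suppose that $\s$ has a positive definite interior point $a_0$ with $\nabla^2g(a_0)\ne0$. Then for every $\alpha\in(0,1]$,
\begin{align}
\inf_{\hS}\sup_{\mathcal P_\alpha}\E|\hS-S(g)|&\asymp n^{-\min\{1/2,\ 2\alpha/(1+2\alpha)\}},\label{rate1}\\
\inf_{\hS}\sup_{\mathcal P^{\rm L}_\alpha}\E|\hS-S(g)|&\asymp n^{-\min\{1/2,\ 2\alpha\}},\label{rate2}
\end{align}
where the infima are over all estimators. The upper bounds are attained by $\hS^0$ with pilots projected on $\s$. For them, assumption \ref{a.Q} can be weakened to $\Delta(n)\le K/n$.
\end{thm}

The gap between (\ref{rate1}) and (\ref{rate2}) comes from a failure of identification.

\begin{prop}\label{prop.twin}
Under the conditions of theorem \ref{thm.rate}, let $\alpha<1/2$. For all large $n$ there are two driftless models in $\mathcal P_\alpha$ under which the observations have exactly the same law, and such that every estimator satisfies
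\[
\PP\big(|\hS-S(g)|\ge K^{-1}n^{-2\alpha/(1+2\alpha)}\big)\ge1/3
\]
under at least one of them.
\end{prop}

\begin{remk}\label{remk.pathwise}
In the first model a hidden sign moves the volatility. In the second the volatility follows the filter of that sign. Suppose that assumption \ref{a.V} is replaced by a deterministic bound on the $\alpha$-H\"older seminorm of the paths, as in \cite{c19}. The upper bound in (\ref{rate1}) persists. The lower bound of proposition \ref{prop.twin} persists with any $\alpha'\in(\alpha,1/2)$ in the exponent; see the end of appendix \ref{apdx:rate}. So root-$n$ estimation is impossible in that class too when $\alpha<1/2$.
\end{remk}

\section{Stable Convergence and Asymptotic Efficiency}\label{sec:clt}
\subsection{Functionals of multivariate volatility}

\begin{thm}\label{thm.clt}
Assume \ref{a.T}, (\ref{cond.k}), (\ref{cond.h}), and one of the following:
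\begin{itemize}
\item[(I)] assumptions \ref{a.U} and \ref{a.SM} hold locally, $g\in\mathcal C^2$, and $\bullet\in\{0,\dagger,*\}$;
\item[(II)] assumptions \ref{a.U}, \ref{a.V} and \ref{a.L} hold locally with $\alpha>1/4$, $g\in\mathcal C^3$, and $\bullet\in\{0,\dagger\}$.
\end{itemize}
If $\bullet\ne0$, suppose that $\OO$ consists of positive definite matrices. Then $\widehat V_n^\bullet-V_n^\bullet\toP0$, and every subsequence has a further subsequence along which $V_n^\bullet$ converges in probability. Along any subsequence with $V_n^\bullet\toP V^\bullet$,
\begin{equation}\label{clt}
n^{1/2}\big[\hS^\bullet-S(g)\big]\stab\mathcal{MN}(0,V^\bullet).
\end{equation}
If $\OO$ consists of positive definite matrices and $\int_0^1|\nabla g(c(t))|^2\ds t>0$ almost surely, then along the whole sequence
\begin{equation}\label{clt.student}
\big(n/\widehat V_n^\bullet\big)^{1/2}\big[\hS^\bullet-S(g)\big]\stab N(0,1).
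\end{equation}
\end{thm}

Case (I) with $\bullet=0$ and $c=c^{\rm h}$ contains the setting of Theorem 3 of \cite{c19}, including singular $c$. The variance of $\hS^*$ has an explicit limit when the local information converges.

\begin{Assump}{F}[Fisher information of the scheme]\label{a.F}
There are quadratic forms $\I(t,a)$ on the symmetric matrices such that, with $\I_i(a)$ restricted to constant directions,
\[
\int_0^1\sup_{a\in\mathcal K}\big|\I_{\lceil t/\delta\rceil}(a)-\I(t,a)\big|\ds t\to0
\]
for every compact set $\mathcal K$ of positive definite matrices.
\end{Assump}

\begin{corol}\label{corol.F}
In case (I) of theorem \ref{thm.clt}, under assumption \ref{a.F}, the convergence (\ref{clt}) holds for $\hS^*$ along the whole sequence, with
\begin{equation}\label{def.Vstar}
V^*=\int_0^1\big\langle\nabla g(c(t)),\ \I(t,c(t))^{-1}\nabla g(c(t))\big\rangle\ds t .
\end{equation}
\end{corol}

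\begin{remk}\label{remk.random}
By conditioning, theorem \ref{thm.clt} and corollary \ref{corol.F} extend to random times independent of $\F$. It suffices that \ref{a.T} holds with probability tending to one and that \ref{a.F} holds in probability. Independent Poisson processes with intensities $n\lambda_j$ satisfy both.

For \ref{a.T}, take $k_n^0=\log^3n$ and use a union bound over $O(n)$ windows. Each window violates the bounds with probability at most $K\exp(-\sqrt{k_n^0}/K)$. For \ref{a.F}, note that the information in the increments inside an interval is invariant under rescaling of time, superadditive in the interval, and bounded by a multiple of the number of points. Kingman's subadditive ergodic theorem gives $L^1$ convergence for each $a$, and equicontinuity in $a$ (lemma \ref{lem.v}) makes it uniform.
\end{remk}

\subsection{Efficiency bounds}
Let $\OO$ consist of positive definite matrices, and fix a deterministic Lipschitz function $c_0$ with values in $\OO$. Let $r_n\to0$ with $r_n=n^{-o(1)}$. Let $\mathcal B_n^\alpha$ be the set of deterministic $c$ with $\|c-c_0\|_{\mathcal C^\alpha}\le r_n$. We write $\E_c$ for expectation in the model with $X(0)=0$, $b=0$ and $\sigma\sigma^\T=c$, with $\sigma=c^{1/2}$ padded by zeros. The loss $\ell\ge0$ is bounded, continuous, even, and nondecreasing on $[0,\infty)$. The variable $Z$ is standard normal.

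\begin{thm}\label{thm.eff}
Assume \ref{a.T}, (\ref{cond.k}), $g\in\mathcal C^3$, and one of the following:
\begin{itemize}
\item[(a)] $1/2\le\alpha\le1$, $\bullet=*$, assumption \ref{a.F} holds, and $kr_n^2\to0$ if $\alpha=1/2$;
\item[(b)] $1/4<\alpha<1/2$, $\bullet=\dagger$, assumption \ref{a.Q} holds, and $V_n^\dagger$ evaluated at $c_0$ converges.
\end{itemize}
Let $V^\bullet$ be the limit of $V_n^\bullet$ at $c_0$. Then
\[
\lim_n\ \inf_{\hS}\sup_{c\in\mathcal B_n^\alpha}\E_c\,\ell\big(n^{1/2}[\hS-S(g)]\big)
=\lim_n\sup_{c\in\mathcal B_n^\alpha}\E_c\,\ell\big(n^{1/2}[\hS^\bullet-S(g)]\big)
=\E\,\ell\big(\sqrt{V^\bullet}\,Z\big).
\]
\end{thm}

The lower bound in (a) uses only smooth perturbations of $c_0$. It therefore applies to the class \ref{a.SM} as well.

\begin{remk}
The two bounds differ because, for $\alpha<1/2$, a perturbation of size $n^{-1/2}$ may oscillate at the sampling frequency. For example, take synchronous observations whose gaps alternate between $(1-\theta)/n$ and $(1+\theta)/n$, with $0\le\theta<1$. Then $\I(t,a)[H]=\frac12\tr[(a^{-1}H)^2]$ and $A_i^\dagger=A_i^0$, so
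\[
V^*=2\int_0^1\tr\big[(\nabla g(c)\,c)^2\big]\ds t,\qquad V^\dagger=(1+\theta^2)\,V^* .
\]
The formula for $V^\dagger$ agrees with the efficiency of realized variance under unequal spacing found by \cite{rsw17}. For $\theta=0$ both equal the variance of \cite{jr13}, which is therefore attainable for all $\alpha>1/4$.
\end{remk}

\section{Concluding Remark}
Asynchronous sampling changes the efficient variance of volatility functionals, but it does not slow their rate of estimation. The rate is limited by the roughness of volatility and by the way volatility reacts to the price.

Some cases are not covered. We do not treat price jumps, microstructure noise or endogenous times. The lower bounds in theorems \ref{thm.rate} and \ref{thm.eff}(b) are proved under assumption \ref{a.Q}, which excludes Poisson sampling. For pathwise H\"older balls with $\alpha<1/2$, the minimax rate is determined only up to a factor $n^{o(1)}$.

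\appendix
\section{Some martingale structures}\label{apdx:mart}
Assumption \ref{a.U} is in force throughout the appendices.

A \textit{form} on a window $(s,s']$ of length at most $3\delta$ is a variable $Y^\T AY$. Here $Y$ is a vector of distinct observed increments $X_{j_p}(I_p)$ with $I_p\subset(s,s']$, and $A$ is symmetric and $\F_s$-measurable. Its \textit{size} $\|A\|_*$ is defined by
\[
\|A\|_*^2=\sum_{p,p'}A_{pp'}^2|I_p||I_{p'}|.
\]
Let $\phi(t)$ be the matrix with rows $\mathbf 1_{I_p}(t)e_{j_p}^\T$. Put $\Sigma(f)=\int\phi f\phi^\T\ds t$ and $\kappa(t,u)=\phi(t)^\T A\phi(u)$. Then
\[
\|A\|_*^2=\iint|\kappa|^2=\tr[(A\Sigma(\Id))^2],\qquad -\|f\|_\infty\Sigma(\Id)\preceq\Sigma(f)\preceq\|f\|_\infty\Sigma(\Id).
\]
By It\^o's formula,
\begin{equation}\label{ito}
Y^\T AY=\tr[A\Sigma(c)]+\xi+\beta,\qquad \xi=\int_s^{s'}U^\T\ds M,\qquad \beta=\int_s^{s'}U^\T b\ds t+\int_s^{s'}\widetilde U^\T\ds X,
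\end{equation}
where $U(t)=2\int_s^t\kappa(t,u)\ds M(u)$ and $\widetilde U(t)=2\int_s^t\kappa(t,u)b(u)\ds u$.

\begin{lem}\label{lem.form}
Let $\|A\|_*\le\lambda$ and $p\ge2$. Then $\E[\xi\mid\F_s]=0$, and
\begin{gather*}
\E[|\xi|^p\mid\F_s]\le K\lambda^p,\qquad \E[|\beta|^p\mid\F_s]\le K(\delta^{1/2}\lambda)^p,\qquad \Big|\E\Big[\beta-\int U^\T b\ds t\Bigm|\F_s\Big]\Big|\le K\delta\lambda .
\end{gather*}
Moreover, for bounded $\F_s$-measurable $a$,
\begin{equation}\label{condvar}
\Big|\E[\xi^2\mid\F_s]-2\tr[(A\Sigma(a))^2]\Big|\le K\lambda^2\,\E\Big[\sup_{s<t\le s'}|c(t)-a|^2\Bigm|\F_s\Big]^{1/2}.
\end{equation}
\end{lem}
\begin{proof}
For fixed $t$, the Burkholder--Davis--Gundy inequality gives
\[
\E[|U(t)|^p\mid\F_s]\le K\Big(\int|\kappa(t,u)|^2\ds u\Big)^{p/2}.
\]
Also $\int|\widetilde U|^2\ds t\le K\delta\lambda^2$. The first three bounds follow by the same inequality, together with those of Minkowski and Cauchy--Schwarz.

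For (\ref{condvar}), write $\E[\xi^2\mid\F_s]=\E[\int U^\T cU\ds t\mid\F_s]$ and replace $c(t)$ by $a$. Then use
\[
\E[U(t)U(t)^\T\mid\F_s]=4\,\E\Big[\int_s^t\kappa(t,u)c(u)\kappa(t,u)^\T\ds u\Bigm|\F_s\Big]
\]
and replace $c(u)$ by $a$. Each replacement costs at most the right side of (\ref{condvar}). What remains is $4\iint_{u<t}\tr[a\kappa a\kappa^\T]=2\tr[(A\Sigma(a))^2]$.
\end{proof}

We often use the following fact. If $Z_i$ is $\F_{t_{i+1}}$-measurable and $\E_{i-5}Z_i=0$, then
\begin{equation}\label{mds}
\Big\|\sum_iZ_i\Big\|_p^2\le K\sum_i\|Z_i\|_p^2,\qquad p\ge2 .
\end{equation}
To see this, split the sum into residue classes modulo $6$ and apply Burkholder's inequality.

\begin{lem}\label{lem.orth}
For each $i$ take a form of size at most $Kk^{-1/2}$ on a window $(s_i,s_i']\subset(t_{i-5},t_{i+1}]$. Denote its terms in (\ref{ito}) by $U_i,\xi_i,\beta_i$, and let $\delta\to0$. Then $\E|\delta\sum_i\beta_i|=o(n^{-1/2})$. Moreover, for each fixed square-integrable martingale $N$,
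\[
\delta\sum_i\E\big|\E[\xi_i\,(N(s_i')-N(s_i))\mid\F_{s_i}]\big|=o(n^{-1/2}).
\]
\end{lem}
\begin{proof}
For a progressive process $\eta\in L^2(\mathrm dt\otimes\PP)$ put
\[
\Theta_n(\eta)=n^{1/2}\delta\sum_i\E\Big|\E\Big[\int_{s_i}^{s_i'}U_i^\T\eta\ds t\Bigm|\F_{s_i}\Big]\Big|.
\]
By Cauchy--Schwarz and $n\delta=k$, we have $\Theta_n(\eta)\le K\|\eta\|_{L^2}$. If $\eta$ is a bounded simple adapted process, all but boundedly many summands vanish, because $\E[U_i(t)\mid\F_{s_i}]=0$. Each of the others contributes $O(\delta)$. By density, $\Theta_n(\eta)\to0$ for every $\eta$.

The Kunita--Watanabe decomposition gives $\mathrm d\langle M,N\rangle=\eta\ds t$ with such an $\eta$. This proves the second claim. For the first, take $\eta=b$. By lemma \ref{lem.form}, the conditional means of the $\beta_i$ contribute at most $n^{-1/2}[\Theta_n(b)+K\delta^{1/2}]$. By (\ref{mds}), the centered parts contribute at most $K\delta^{1/2}n^{-1/2}$.
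\end{proof}

\begin{lem}\label{lem.size}
Assume \ref{a.T}, $k\ge k_n^0$ and $\Delta(n)\le\delta$. Each entry of $\hc_i$ is a form on $(t_{i-2},t_{i+1}]$ of size at most $Kk^{-1/2}$. The part that comes from pairs $I,I'$ not both contained in $J_i$ has size at most $K\Delta(n)/\delta$.
\end{lem}
\begin{proof}
The intervals $I'\in\mathcal T_l$ that meet $I$ and satisfy $|I'|\le|I|$ have total length at most $3|I|$. So the sum of $|I||I'|$ over the pairs in (\ref{def.chat}) is at most $3\sum|I|^2+3\sum|I'|^2\le K\delta/n$. Dividing by $\delta^2$ proves the first claim.

At most two intervals of each $\mathcal T_j$ meet $J_i$ without being contained in it. The intervals of $\mathcal T_l$ meeting one of them have total length at most $3\Delta(n)$. This proves the second claim.
\end{proof}

In particular, in (\ref{decomp.chat}) we have $\|\xi_i\|_p\le Kk^{-1/2}$ and $\|\beta_i\|_p\le Kn^{-1/2}$. The same bounds hold conditionally on $\F_{t_{i-2}}$. Of assumption \ref{a.T}, only the bound on $\sum|I|^2$ was used.

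\section{Proof of proposition \ref{prop.exp}}\label{apdx:exp}
Let $\omega_i$ be the oscillation of $c$ on $[t_{i-5},t_{i+2}]$, and $\Omega_q$ its oscillation on $[(q-3)h,(q+2)h]$. Both are bounded, and
\begin{equation}\label{osc}
\delta\sum_i\E\omega_i^2\le K\delta^{2\alpha},\qquad h\sum_q\E\Omega_q^2\le Kh^{2\alpha}.
\end{equation}
Under \ref{a.SM} this follows from Doob's inequality and the bounded variation of $c^{\rm v}$.

Put $F(t)=\int_0^t(c-Pc)\ds u$. Each entry of $F$ vanishes at the endpoints of its cells. Hence
\begin{equation}\label{F}
\int_{J_i}(c-\bc_i)\ds t=F(t_i)-F(t_{i-1}),\qquad |F(t_i)|+|F(t_{i-1})|\le K\Delta(n)\,\omega_i .
\end{equation}
Let $z_q=m^{-1}\sum_{r\in G_{q-2}}(\xi_r+\beta_r)$ and $u_q=\Omega_q+|z_q|$. By (\ref{mds}) and (\ref{osc}),
\begin{equation}\label{pilot}
\|z_q\|_p\le K(nh)^{-1/2},\qquad h\sum_q\E u_q^2\le K\rho^2 .
\end{equation}
Projection on $\s'$ does not increase the distance to $c(t)$. Therefore $|c(t)-a_i|\le Ku_q$ for $i\in G_q$ and $t\in[(q-3)h,(q+2)h]$. Below we write $Q[x]=Q[x,x]$.

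\medskip\noindent\textbf{(1) Taylor expansion.} The four omitted long blocks contribute $O(h)$ to $S(g)$. On $J_i$ we replace $g(c)$ by
\[
g(a_i)+\langle D_i,c-a_i\rangle+Q_i[c-a_i].
\]
The error is at most $Ku_q^2\varpi(u_q)\le K\Omega_q^2\varpi(\Omega_q)+K|z_q|^2\varpi(|z_q|)$. With $x=(nh)^{-1/2}$ we have $\varpi(|z_q|)\le(1+|z_q|/x)\varpi(x)$. So (\ref{osc}) and (\ref{pilot}) bound the total expected error by $KR_g$. Under \ref{a.V} with $g\in\mathcal C^3$ we have $\E u_q^3\le K\rho^3$, which gives the second value of $R_g$.

\medskip\noindent\textbf{(2) The linear term.} The linear term of (\ref{def.Shat}) minus $\sum_i\int_{J_i}\langle D_i,c-a_i\rangle\ds t$ equals
\[
\delta\sum_i\langle D_i,\xi_i+\beta_i\rangle-\sum_i\langle D_i,F(t_i)-F(t_{i-1})\rangle .
\]
The last sum telescopes on each $G_q$. It is thus bounded by $K\Delta(n)\sum_q\Omega_q$, whose mean is at most $K\Delta(n)h^{\alpha-1}$.

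\medskip\noindent\textbf{(3) The quadratic term without noise.} Fix $q$, and write $a$ and $Q$ for the common values of $a_i$ and $Q_i$ on $G_q$. Put $x_i=\bc_i-a$. By polarization and (\ref{F}),
\begin{align*}
\delta Q[x_i,x_{i-3}]&=\delta Q[x_i]+\tfrac\delta2\big(Q[x_{i-3}]-Q[x_i]\big)-\tfrac\delta2Q[\bc_i-\bc_{i-3}],\\
\int_{J_i}Q[c-a]\ds t&=\delta Q[x_i]+2Q[x_i,F(t_i)-F(t_{i-1})]+\int_{J_i}Q[c-\bc_i]\ds t .
\end{align*}
The last term of each line is $O(\delta\omega_i^2)$. Summed over $G_q$, the middle term of the first line telescopes to $O(\delta u_q^2)$. Summation by parts turns the middle term of the second line into $-2\sum Q[\bc_{i+1}-\bc_i,F(t_i)]$ plus two boundary terms. By (\ref{F}) this is $O(\delta\sum_{i\in G_q}\omega_i^2+\delta u_q^2)$. Therefore
\[
\E\Big|\sum_i\Big\{\delta Q_i[\bc_i-a_i,\bc_{i-3}-a_i]-\int_{J_i}Q_i[c-a_i]\ds t\Big\}\Big|\le K\big(\delta^{2\alpha}+\rho^2/m\big).
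\]

\medskip\noindent\textbf{(4) The noise in the quadratic term.} The difference $Q_i[\hc_i-a_i,\hc_{i-3}-a_i]-Q_i[\bc_i-a_i,\bc_{i-3}-a_i]$ equals
\begin{multline*}
Q_i[\beta_i,\hc_{i-3}-a_i]+Q_i[\bc_i-a_i,\beta_{i-3}]+Q_i[\xi_i,\hc_{i-3}-a_i]\\
+Q_i[c(t_{i-5})-a_i,\xi_{i-3}]+Q_i[\bc_i-c(t_{i-5}),\xi_{i-3}].
\end{multline*}
We multiply by $\delta$ and sum over $i$. Note that $\delta\sum_i\E|\hc_{i-3}-a_i|^2\le K(\rho^2+1/k)$.

By Cauchy--Schwarz, the first two terms contribute at most $Kn^{-1/2}(\rho+k^{-1/2})$ in $L^1$. The third is centered given $\F_{t_{i-2}}$, and the fourth is centered given $\F_{t_{i-5}}$. By (\ref{mds}) and lemma \ref{lem.form} they obey the same bound.

The conditional means of the fifth term add up to $\Lambda$. By (\ref{mds}), its centered part has second moment at most
\[
K\delta^2k^{-1}\sum_i\|\omega_i\|_4^2\le Kn^{-1}\delta\sum_i\|\omega_i\|_2\le Kn^{-1}\delta^\alpha .
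\]
This proves (\ref{expansion}) and (\ref{bound.R}).

\medskip\noindent\textbf{(5) The leverage term.} The first bound on $\Lambda$ is the Cauchy--Schwarz inequality. For the others, let $s=t_{i-5}$. Each entry of $\bc_i$ is an average, with deterministic weights, of the same entry of $c(t)$ over $t\in[t_{i-2},t_{i+1}]$. Also $Q_i$ is bounded and $\F_s$-measurable. So we may argue entry by entry.

Assume \ref{a.L}. Let $\xi$ be an entry of $\xi_{i-3}$, and let $\xi^\circ$ be the same double integral with $\sigma$ frozen at $\sigma(s)$. It\^o's isometry and the bound on the increments of $\sigma$ give $\|\xi-\xi^\circ\|_2\le Kk^{-1/2}\delta^\alpha$. Given $\F_s$, the variable $\xi^\circ$ lies in the second Wiener chaos. It is therefore conditionally orthogonal to $\int_s^t\psi_{s,t}\ds W$. With $\tilde c=c(t)-\E[c(t)\mid\F_s]$ we obtain
\[
\E[\xi\,(c(t)-c(s))\mid\F_s]=\E[(\xi-\xi^\circ)\,\tilde c\mid\F_s]+\E\Big[\xi^\circ\Big(\tilde c-\int_s^t\psi_{s,t}\ds W\Big)\Bigm|\F_s\Big].
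\]
Both terms have $L^1$ norm at most $Kk^{-1/2}\delta^{2\alpha}$.

Assume \ref{a.SM}, and split $\Lambda$ according to the three components of $c$. If $\alpha'>1/2$ is the exponent of $c^{\rm h}$, that component contributes at most $K\delta^{\alpha'}k^{-1/2}=Kn^{-1/2}\delta^{\alpha'-1/2}$. The component $c^{\rm v}$ contributes at most
\[
K\delta\,\E\max_i|\xi_{i-3}|\le K\delta^{3/4}k^{-1/2}=Kn^{-1/2}\delta^{1/4},
\]
by fourth moments. For $c^{\rm m}$, optional sampling replaces $c^{\rm m}(t)$ by $c^{\rm m}(t_{i-2})$, since $\xi_{i-3}$ is $\F_{t_{i-2}}$-measurable. Lemma \ref{lem.orth} then gives $o(n^{-1/2})$. \qed

\section{Proof of theorem \ref{thm.rate} and proposition \ref{prop.twin}}\label{apdx:rate}
\subsection{Upper bounds}
If $\Delta(n)\le K/n$, the bound on $\sum|I|^2$ in assumption \ref{a.T} holds with $k_n^0=1$. So proposition \ref{prop.exp} applies, uniformly over each class. By (\ref{mds}), the first term of (\ref{expansion}) is $O(n^{-1/2})$ in $L^1$.

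For $\mathcal P^{\rm L}_\alpha$, and for $\mathcal P_\alpha$ with $\alpha\ge1/2$, take $h\asymp n^{-2/3}$ and $k\asymp1$ with $\delta\ge\Delta(n)$. Then
\[
\rho^3\asymp n^{-2\alpha}+n^{-1/2},\qquad 1/m\le K\rho^2,\qquad \Delta(n)h^{\alpha-1}\le Kh^\alpha/(nh)\le K\rho^3 .
\]
Hence $\E|R|+\E|\Lambda|\le K(n^{-2\alpha}+n^{-1/2})$.

For $\mathcal P_\alpha$ with $\alpha<1/2$, take $m=5$ and $h\asymp n^{-1/(1+2\alpha)}$. Then $\rho\asymp k^{-1/2}\asymp\delta^\alpha$. Every term in (\ref{bound.R}), and $\E|\Lambda|$, is $O(h^{2\alpha})=O(n^{-2\alpha/(1+2\alpha)})$.

\subsection{Two elementary lower bounds}
From now on $X(0)=0$ and $b=0$. We let the statistician observe the whole vector $X$ at all pooled times, which can only lower the minimax risk. The gaps between pooled times are of order $1/n$. Fix $H$ with $\gamma=\nabla^2g(a_0)[H,H]\ne0$. Replacing $g$ by $-g$ if necessary, we assume $\gamma>0$.

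There is a point $a$ near $a_0$ with $\nabla g(a)\ne0$. The constant volatilities $a$ and $a+n^{-1/2}\nabla g(a)$ give observation laws at bounded Kullback--Leibler distance. Their values of $S(g)$ differ by an amount of order $n^{-1/2}$. Le Cam's two-point argument gives the lower bound $n^{-1/2}$.

Next let $\phi$ run through one full period of the sine function between any two consecutive pooled times. For small $\eta>0$, the volatility $a_0+\eta n^{-\alpha}\phi H$ defines a model in $\mathcal P_\alpha^{\rm L}$. It gives the same observation law as $a_0$, while $S(g)$ changes by $(\gamma/4+o(1))\eta^2n^{-2\alpha}$. This proves (\ref{rate2}). The lower bound in (\ref{rate1}) for $\alpha<1/2$ follows from proposition \ref{prop.twin}.

\subsection{Two models with the same observations}
Let $\alpha<1/2$. In this subsection put
\[
k=\lfloor n^{2\alpha/(1+2\alpha)}\rfloor,\qquad h=k/n,\qquad \e=\eta k^{-1/2}\asymp\eta h^\alpha .
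\]
Here $\eta\in(0,1]$ is a small constant, and constants $K$ do not depend on it. Group the pooled intervals into consecutive \textit{segments}, each with between $k$ and $2k$ intervals. Let $\phi$ be the tent function of height $1$ on each segment, so that $\int_0^1\phi^2=1/3$.

Both models are independent across segments, so we describe a single segment. Its intervals are $I_r=(s_{r-1},s_r]$, $r\ge1$. Put $\Phi_r=\int_{I_r}\phi$ and $Z_r=X(s_r)-X(s_{r-1})$. Let $\varphi_w$ denote the $N(0,w)$ density.

\medskip\noindent\textbf{Model A.} Let $c=a_0+\e\theta\phi H$, where $\theta$ is an $\F_0$-measurable uniform sign. For small $\eta$ this model lies in $\mathcal P_\alpha$. Define $w_{r,\pm}=|I_r|a_0\pm\e\Phi_rH$, $\pi_{-1}=\pi_0=0$, and
\begin{equation}\label{filter}
\pi_r=\tanh\Big(\frac12\sum_{l\le r}\log\frac{\varphi_{w_{l,+}}(Z_l)}{\varphi_{w_{l,-}}(Z_l)}\Big).
\end{equation}
By Bayes' formula, $\pi_r=\E[\theta\mid Z_1,\dots,Z_r]$. Given $Z_1,\dots,Z_{r-1}$, the law of $Z_r$ is
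\begin{equation}\label{mixture}
\tfrac12(1+\pi_{r-1})N(0,w_{r,+})+\tfrac12(1-\pi_{r-1})N(0,w_{r,-}).
\end{equation}
The sequence $(\pi_r)$ is a martingale, and $|\pi_r-\pi_{r-1}|\le K\e(1+n|Z_r|^2)$. Burkholder's inequality gives, for every $p\ge2$,
\begin{equation}\label{pi}
\|\pi_r-\pi_l\|_p\le K\e|r-l|^{1/2}.
\end{equation}

\medskip\noindent\textbf{Model B.} Suppose that $X$ has been built up to $s_{r-1}$, and define $\pi_l$ for $l\le r-1$ by (\ref{filter}). On $I_r$, let $\pi(t)$ run linearly from $\pi_{r-2}$ to $\pi_{r-1}$. Let $\chi$ be a probability density supported in the middle third of $I_r$, with $\chi\le Kn$ and Lipschitz constant at most $Kn^2$. For $y\in[-1,1]$ put
\begin{equation}\label{def.C}
C(t,y)=a_0+\e\phi(t)\pi(t)H+\e\chi(t)\Big(y\,\Phi_r-\int_{I_r}\phi\pi\Big)H .
\end{equation}
Then $|C-a_0|\le K\e$. Let $w_\pm(t)=\int_{s_{r-1}}^tC(u,\pm1)\ds u$, so that $w_\pm(s_r)=w_{r,\pm}$. Put
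\[
\lambda(t,x)=\frac12\log\frac{\varphi_{w_+(t)}(x)}{\varphi_{w_-(t)}(x)},\qquad \mu(t,x)=\tanh\big(\operatorname{artanh}\pi_{r-1}+\lambda(t,x)\big).
\]
On $I_r$, let $Z(t)=X(t)-X(s_{r-1})$ solve
\begin{equation}\label{sde}
\mathrm dZ(t)=C\big(t,\mu(t,Z(t))\big)^{1/2}\ds W(t),\qquad Z(s_{r-1})=0,
\end{equation}
where only the first $d$ components of $W$ are used. The function $\mu$ matters only on the support of $\chi$. There the eigenvalues of $w_\pm$ are of order $1/n$, and $|w_+-w_-|\le K\e/n$, $|\dot w_\pm|\le K$, $|\dot w_+-\dot w_-|\le K\e$. Hence, on that support,
\begin{equation}\label{lambda}
|\lambda|\le K\e(1+n|x|^2),\qquad|\partial_x\lambda|\le K\e n|x|,\qquad|\partial_t\lambda|\le K\e n(1+n|x|^2).
\end{equation}
The coefficient in (\ref{sde}) is bounded, uniformly elliptic and locally Lipschitz in $x$. So (\ref{sde}) has a unique strong solution.

\medskip\noindent\textbf{(1) The observations have the same law.} We use Theorem 4.6 of \cite{g86}. It states that if $\zeta=\int\varsigma\ds W'$ with $\varsigma\varsigma^\T$ bounded and uniformly elliptic, then the driftless equation with diffusion matrix $\E[\varsigma\varsigma^\T(t)\mid\zeta(t)=x]$ has a weak solution with the same one-dimensional marginals as $\zeta$.

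Freeze the past up to $s_{r-1}$. Take $\varsigma(t)=C(t,\vartheta)^{1/2}$, where $\vartheta$ is a sign with mean $\pi_{r-1}$, independent of $W'$. Then $\E[\vartheta\mid\zeta(t)=x]=\mu(t,x)$. Since $C$ is affine in $y$, the mimicking equation is (\ref{sde}). By uniqueness, $Z(s_r)$ has the conditional law (\ref{mixture}). By induction, $(Z_r)$ has the same law in both models. In particular (\ref{pi}) holds in model B.

\medskip\noindent\textbf{(2) Model B lies in $\mathcal P_\alpha$.} Its volatility is continuous and equals $a_0+\e\phi\pi H+e$, where on $I_r$
\[
e(t)=\e\chi(t)\Big\{\Phi_r\big[\mu(t,Z(t))-\pi_{r-1}\big]+\int_{I_r}\phi\,(\pi_{r-1}-\pi)\Big\}H .
\]
We have $\|Z(t)-Z(s)\|_p\le K|t-s|^{1/2}$, and $\tanh$ is $1$-Lipschitz. So (\ref{pi}) and (\ref{lambda}) give
\begin{equation}\label{e}
\|e(t)\|_p\le K\e^2,\qquad\|e(t)-e(s)\|_p\le K\e^2(n|t-s|)^{1/2}.
\end{equation}
The second bound is first obtained within one interval. It extends to all $s,t$ because $e$ vanishes at the pooled times.

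Within a segment, (\ref{pi}) gives $\|\pi(t)-\pi(s)\|_p\le K\e(n|t-s|)^{1/2}$. The function $\phi$ is $K/h$-Lipschitz and vanishes at the ends of the segments. Since $\e n^{1/2}=\eta h^{-1/2}$ and $|c-a_0|\le K\e$, it follows that
\begin{equation}\label{holderB}
\|c(t)-c(s)\|_p\le K\e\,\min\{1,|t-s|/h\}^{1/2}\qquad\text{for all }s,t .
\end{equation}
For $t-s\le h$, Kolmogorov's inequality with $p=4$ gives the same bound for $\|\sup_{s\le u\le t}|c(u)-c(s)|\|_4$. For $t-s>h$ that bound is trivial. As $\alpha<1/2$, the right side of (\ref{holderB}) is at most $K\eta|t-s|^\alpha$. So model B is in $\mathcal P_\alpha$ when $\eta$ is small.

\medskip\noindent\textbf{(3) The functionals are separated.} On a segment, $\E\int c\ds t=\E\sum_rZ_rZ_r^\T$ is the same in both models. Hence $\int(c-a_0)\ds t$ has mean zero on each segment. These $O(1/h)$ integrals are independent and of size $O(\e h)$. Thus
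\[
\int_0^1(c-a_0)\ds t=O_\PP(\e h^{1/2})=o_\PP(\e^2),
\]
again because $\alpha<1/2$. Taylor's formula and (\ref{e}) now give
\[
\frac{S(g)-g(a_0)}{\e^2}=
\begin{cases}
\gamma/6+o_\PP(1)&\text{in model A},\\[2pt]
(\gamma/2)\int_0^1\phi^2\pi^2\ds t+o_\PP(1)&\text{in model B}.
\end{cases}
\]
By (\ref{pi}), $\E\pi(t)^2\le K\e^2k=K\eta^2$. For small $\eta$ we therefore have $\int\phi^2\pi^2\le1/6$ with probability at least $3/4$.

The event $\{\hS\ge g(a_0)+\gamma\e^2/8\}$ has the same probability $p_n$ in both models. The error $|\hS-S(g)|$ exceeds $\gamma\e^2/25$ with probability at least $1-p_n-o(1)$ in model A, and at least $p_n-1/4-o(1)$ in model B. The larger of these is at least $3/8-o(1)$. This proves proposition \ref{prop.twin}. \qed

\medskip
For remark \ref{remk.pathwise}, run the construction with $\alpha'\in(\alpha,1/2)$ and pick $\alpha''\in(\alpha,\alpha')$. By (\ref{holderB}), in both models,
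\[
\|c(t)-c(s)\|_p\le Kh^{\alpha'-\alpha''}|t-s|^{\alpha''}\qquad\text{for every }p.
\]
By Kolmogorov's theorem, the $\alpha$-H\"older seminorm of $c$ tends to zero in probability. Freeze $c$ when the seminorm of the path so far reaches the prescribed bound. This changes each model only on an event of probability $o(1)$.

\section{Proof of theorem \ref{thm.clt} and corollary \ref{corol.F}}\label{apdx:clt}
By localization we may assume that the hypotheses hold globally. Let $\s'\subset\OO$ be a compact convex neighborhood of $\s$.

Conditions (\ref{cond.k}) and (\ref{cond.h}) give $h\ge n^{-2/3}$ eventually, $m\to\infty$, and $\Delta(n)/\delta\to0$. By (\ref{F}), the average $m^{-1}\sum_{r\in G_{q-2}}\hc_r$ lies within $|z_q|+K/m$ of $\s$. By (\ref{pilot}) with large $p$, we have $\max_q|z_q|\toP0$. So with probability tending to one, all pilots equal their projections on $\s'$. We work with the projected pilots.

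\begin{lem}\label{lem.v}
Uniformly in $n$, $i$ and $a\in\s'$, we have $\|A_i^\bullet(a)\|_*\le Kk^{-1/2}$ and $|\tr[A_i^\bullet(a)\Sigma_i(f)]|\le K\|f\|_\infty$. The functions $v_i^\bullet$ are uniformly bounded and equicontinuous on $\s'$. If $\s'$ consists of positive definite matrices, then:
\begin{itemize}
\item on constant directions, the forms $\I_i(a)$ are equicontinuous in $a$ and have eigenvalues in $[1/K,K]$;
\item $v_i^*(a)=\langle\nabla g(a),\I_i(a)^{-1}\nabla g(a)\rangle+o(1)$ uniformly, and $v_i^\bullet(a)\ge|\nabla g(a)|^2/K$.
\end{itemize}
\end{lem}
\begin{proof}
The size of $A_i^0$ is bounded by lemma \ref{lem.size}. The quantity $\tr[(A\Sigma)^2]$ is increasing in $\Sigma\succeq0$. So for positive definite $a\in\s'$, $\tr[(A\Sigma_i(a))^2]$ is comparable to $\|A\|_*^2$. The size bound for $A_i^\bullet$ follows by minimality. The trace bound follows by Cauchy--Schwarz, since $\dim Y_i\le Kk$.

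Now replace $\nabla g(a)$ in $A^0_i$ by a free symmetric matrix $\Gamma$. Then $v_i^\bullet$ is a quadratic form in $\Gamma$, bounded by $K|\Gamma|^2$. For $\bullet=0$ it is also quadratic in $a$, with bounded coefficients. For $\bullet\ne0$ it is increasing in $a$ and homogeneous of degree $2$. Likewise $\I_i(a)$ is decreasing in $a$ and homogeneous of degree $-2$. This gives equicontinuity.

The bound $\I_i(a)[H]\le K\|H\|_\infty^2$ follows from $\dim Y_i\le Kk$. For constant $H$ we have $\tr[A_i^0\Sigma_i(H)]=\langle\Gamma_i,H\rangle$, where $\Gamma_{i,jl}=\Gamma_{jl}[1+O(\Delta(n)/\delta)]$. By (\ref{dual}), $v_i^*=\langle\Gamma_i,\I_i^{-1}\Gamma_i\rangle$. This is at most $K|\Gamma|^2$ for every $\Gamma$, so $\I_i\succeq1/K$. The remaining claims follow, using $v_i^\bullet\ge v_i^*$.
\end{proof}

\subsection{Decomposition}
We first check that the right side of (\ref{bound.R}) is $o(n^{-1/2})$. Recall that $\delta=n^{-1+o(1)}$, $\Delta(n)\le\delta$, and $1/m=k/(nh)$.

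In case (I), the terms $h$ and $R_g$ are $o(n^{-1/2})$ by (\ref{cond.h}). The terms $\Delta(n)h^{-1/2}$ and $\rho^2/m$ are at most $n^{-2/3+o(1)}$.

In case (II), $\rho^3=o(n^{-1/2})$. The terms $\delta^{2\alpha}$, $\Delta(n)h^{\alpha-1}$ and $\rho^2/m$ are at most $n^{o(1)}$ times $n^{-2\alpha}$, $n^{-1/3-2\alpha/3}$ and $n^{-2/3}$ respectively. These are negligible because $\alpha>1/4$.

In both cases proposition \ref{prop.exp} also gives $\E|\Lambda|=o(n^{-1/2})$.

Let $\xi_i^\bullet$ be the term $\xi$ in (\ref{ito}) for the form $Y_i^\T A_i^\bullet(a_i)Y_i$. By lemma \ref{lem.size} and (\ref{mds}),
\[
n\,\Big\|\delta\sum_i\big(\langle D_i,\xi_i\rangle-\xi_i^0\big)\Big\|_2^2\le K\frac{(n\Delta(n))^2}{k}\le K\frac{k_n^0}{k}\to0 .
\]
All drift terms are negligible by lemma \ref{lem.orth}. Therefore
\begin{equation}\label{decomp.clt}
\hS^\bullet-S(g)=\delta\sum_i\xi_i^\bullet+B^\bullet+o_\PP(n^{-1/2}),\qquad B^\bullet=\delta\sum_i\tr\big[(A_i^\bullet-A_i^0)(a_i)\,\Sigma_i(c)\big].
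\end{equation}

By (\ref{constraint}), $B^0=B^\dagger=0$, and in $B^*$ we may replace $c$ by $c-c(t_{i-1})$. Split $B^*$ according to assumption \ref{a.SM} and apply the trace bound of lemma \ref{lem.v}. The part due to $c^{\rm m}$ is a sum of martingale differences, with $L^2$ norm at most $K\delta$ by Doob's inequality. The part due to $c^{\rm v}$ is at most $K\delta$. The part due to $c^{\rm h}$ is at most $K\delta^{\alpha'}$ in $L^1$, with $\alpha'>1/2$. Hence $B^*=o_\PP(n^{-1/2})$.

\subsection{Stable convergence}
The variables $\zeta_i=n^{1/2}\delta\,\xi_i^\bullet$ are martingale differences for $(\F_{t_i})$. We use the stable limit theorem of \cite{j97}; see also Theorem IX.7.28 of \cite{js03}. It gives $\sum_i\zeta_i\stab\mathcal{MN}(0,V(1))$ provided that, for every $t$,
\[
\sum_{t_i\le t}\E_{i-1}\zeta_i^2\toP V(t),\qquad \sum_i\E\zeta_i^4\to0,\qquad\sum_{t_i\le t}\E_{i-1}\big[\zeta_i\,(N(t_i)-N(t_{i-1}))\big]\toP0 .
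\]
Here $V$ is a continuous adapted process, and $N$ ranges over the components of $W$ and all bounded martingales.

The second condition holds because $\E\zeta_i^4\le K\delta^2$. The third is lemma \ref{lem.orth}. For the first, (\ref{condvar}), (\ref{pilot}) and the equicontinuity of $v_i^\bullet$ give
\begin{equation}\label{var}
\sum_{t_i\le t}\E_{i-1}\zeta_i^2=\delta\sum_{t_i\le t}v_i^\bullet(a_i)+o_\PP(1)=\int_0^tv^\bullet_{\lceil s/\delta\rceil}(c(s))\ds s+o_\PP(1).
\end{equation}
At $t=1$ this shows that $\widehat V_n^\bullet-V_n^\bullet\toP0$.

The deterministic functions $(t,a)\mapsto\int_0^tv^\bullet_{\lceil s/\delta\rceil}(a)\ds s$ are bounded and equicontinuous on $[0,1]\times\s'$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which they converge uniformly. Approximate each c\`adl\`ag path of $c$ uniformly by step functions. This shows that, along that subsequence, the last integral in (\ref{var}) converges pathwise to a continuous adapted process $V(t)$. The stable limit theorem applies along it, and (\ref{clt}) follows from (\ref{decomp.clt}).

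Under the extra conditions for (\ref{clt.student}), lemma \ref{lem.v} gives $V(1)\ge K^{-1}\int|\nabla g(c)|^2\ds t>0$. So (\ref{clt.student}) holds along these subsequences. Its limit is always the same, so it holds along the whole sequence. Corollary \ref{corol.F} follows from lemma \ref{lem.v} and assumption \ref{a.F}. \qed

\section{Proof of theorem \ref{thm.eff}}\label{apdx:eff}
\subsection{Attainment}
Take any sequence $c_n\in\mathcal B_n^\alpha$. These models satisfy \ref{a.U}, \ref{a.V} and \ref{a.L} with common constants, and they have no drift. So the bounds leading to (\ref{decomp.clt}) and (\ref{var}) in case (II) hold along the sequence. In case (a), lemma \ref{lem.v} also gives $|B^*|\le K(r_n\delta^\alpha+\delta)=o(n^{-1/2})$.

Since $c_n\to c_0$ uniformly, (\ref{var}) at $t=1$ converges to the constant $V^\bullet$. The ordinary martingale central limit theorem gives the limit law $N(0,V^\bullet)$ along every such sequence. This proves the second equality of the theorem.

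\subsection{Local asymptotic normality}
For the lower bound we may assume $V^\bullet>0$. Let $H_n$ be deterministic functions with values in the symmetric matrices and $\sup_n\|H_n\|_\infty<\infty$. Consider the submodel $c_0+un^{-1/2}H_n$, $u\in\R$.

Let $\Sigma(\cdot)$ now refer to the vector of all observed increments. The eigenvalues $\lambda_r$ of $\Sigma(c_0)^{-1}\Sigma(H_n)$ are bounded, and there are $O(n)$ of them. Under $c_0$, the log-likelihood ratio is
\[
\frac{u}{2\sqrt n}\sum_r\lambda_r(Z_r^2-1)-\frac{u^2}2\,\iota_n+o_\PP(1),\qquad \iota_n=\frac1{2n}\sum_r\lambda_r^2,
\]
with independent standard normal $Z_r$. The functional moves by $un^{-1/2}\psi_n+o(n^{-1/2})$, where $\psi_n=\int_0^1\langle\nabla g(c_0),H_n\rangle\ds t$.

Along a subsequence with $\iota_n\to\iota>0$ and $\psi_n\to\psi$, the submodel is therefore locally asymptotically normal. The H\'ajek--Le Cam theorem \citep[Theorem 3.11.5]{vw96} states that every sequence of estimators then satisfies
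\begin{equation}\label{lam}
\sup_{\mathcal U}\ \liminf_n\ \max_{u\in\mathcal U}\E_{c_0+un^{-1/2}H_n}\,\ell\big(n^{1/2}[\hS-S(g)]\big)\ge\E\,\ell\big(\psi\,\iota^{-1/2}Z\big),
\end{equation}
where $\mathcal U$ ranges over the finite subsets of $\R$.

We next express $\iota_n$ through the short blocks. Delete the at most $d/\delta$ increments that are not contained in a short block. In a suitable orthonormal basis, this deletes as many rows and columns of $\Sigma(c_0)^{-1/2}\Sigma(H_n)\Sigma(c_0)^{-1/2}$, a matrix of bounded operator norm. So $\iota_n$ changes by $O(1/(n\delta))=O(1/k)$.

The remaining covariance matrix is block diagonal. By monotonicity we may freeze $c_0$ on $J_i$ at $c_{0,i}=c_0(t_{i-1})$. With sums over all short blocks,
\begin{equation}\label{blocks}
\iota_n=\delta\sum_i\I_i(c_{0,i})[H_n]+o(1),\qquad \psi_n=\delta\sum_i\tr\big[A_i^0(c_{0,i})\Sigma_i(H_n)\big]+o(1).
\end{equation}
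By (\ref{dual}) and the boundedness of $v_i^\dagger$, we get $2x\psi-x^2\iota\le K$ for all real $x$. So $\iota>0$ whenever $\psi\neq0$. Also $\psi^2/\iota\ge2\psi-\iota$.

In view of (\ref{lam}), it now suffices to find, for each $\e>0$, a bounded sequence $H_n$ with
\begin{equation}\label{goal}
\liminf_n\,(2\psi_n-\iota_n)\ge V^\bullet-\e,\qquad n^{-1/2}\|H_n\|_{\mathcal C^\alpha}=o(r_n).
\end{equation}

\subsection{Least favorable directions}
\noindent\textbf{(a)} Let $H_n=H$ be smooth and free of $n$. By (\ref{blocks}) and assumption \ref{a.F},
\[
2\psi_n-\iota_n\to\int_0^1\big\{2\langle\nabla g(c_0),H\rangle-\I(t,c_0)[H]\big\}\ds t .
\]
The limit is within $\e$ of $V^*$ if $H$ is close enough in $L^2$ to the bounded function $\I(t,c_0)^{-1}\nabla g(c_0)$. This gives (\ref{goal}).

\medskip\noindent\textbf{(b)} Fix a short block. Let $\mathcal E$ be the space of symmetric matrices that vanish at all entries with $I\cap I'=\emptyset$, and let $\Pi$ be the orthogonal projection on $\mathcal E$. Put
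\[
R=n\Sigma_i(c_{0,i}),\qquad \Psi=\delta A_i^0(c_{0,i}),\qquad \mathcal MG=\tfrac12\Pi(R^{-1}GR^{-1})\quad(G\in\mathcal E).
\]
With $G=n\Sigma_i(H)$, the objective in (\ref{dual}) is
\[
k^{-1}\big(2\langle\Psi,G\rangle-\langle G,\mathcal MG\rangle\big).
\]
Its maximizer over $\mathcal E$ is $\mathcal M^{-1}\Psi$.

Under assumption \ref{a.Q}, the matrices $R$ and $\Psi$ have bounded entries and boundedly many nonzero entries in each row. In particular $|\Psi|^2\le Kk$. The spectra of $R$ and $\mathcal M$ lie in $[1/K,K]$. Let $p_1,p_2$ be polynomials that approximate $1/x$ uniformly on a slightly larger interval, and put
\[
\mathcal M'G=\tfrac12\Pi\big(p_1(R)\,G\,p_1(R)\big),\qquad G'=p_2(\mathcal M')\Psi .
\]
Choosing first $p_2$ and then $p_1$, independently of $n$ and $i$, we can make $k^{-1}|G'-\mathcal M^{-1}\Psi|^2$ as small as we wish. The objective at $G'$ is then at least $v_i^\dagger(c_{0,i})-\e$. The absolute row sums of $p_1(R)$ are bounded, so $\mathcal M'$ is bounded for the maximum-entry norm. Hence the entries of $G'$ are bounded by a constant $K_\e$.

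Each cell $I\cap I'$ has length at least $1/(Kn)$. On each cell with $I,I'\subset J_i$, let the entry $H_{n,jl}$ be a tent function with integral $G'_{(j,I),(l,I')}/n$. Let it vanish on all other cells. Then $n\Sigma_i(H_n)=G'$, $\|H_n\|_\infty\le K_\e$, and $H_n$ is $K_\e n$-Lipschitz. Thus
\[
n^{-1/2}\|H_n\|_{\mathcal C^\alpha}\le K_\e n^{\alpha-1/2}=o(r_n).
\]
Together with (\ref{blocks}), this gives (\ref{goal}). Letting $\e\to0$ completes the proof. \qed

\begin{thebibliography}{99}
\bibitem[Bibinger et al.(2014)]{bhmr14} Bibinger, M., Hautsch, N., Malec, P. and Rei\ss, M. (2014). Estimating the quadratic covariation matrix from noisy observations: local method of moments and efficiency. \textit{Ann. Statist.} 42, 1312--1346.
\bibitem[Bickel and Ritov(1988)]{br88} Bickel, P. J. and Ritov, Y. (1988). Estimating integrated squared density derivatives: sharp best order of convergence estimates. \textit{Sankhy\=a A} 50, 381--393.
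\bibitem[Birg\'e and Massart(1995)]{bm95} Birg\'e, L. and Massart, P. (1995). Estimation of integral functionals of a density. \textit{Ann. Statist.} 23, 11--29.
\bibitem[Brigo and Mercurio(2002)]{bm02} Brigo, D. and Mercurio, F. (2002). Lognormal-mixture dynamics and calibration to market volatility smiles. \textit{Int. J. Theor. Appl. Finance} 5, 427--446.
\bibitem[Chen et al.(2020)]{cmz20} Chen, D., Mykland, P. A. and Zhang, L. (2020). The five trolls under the bridge: principal component analysis with asynchronous and noisy high frequency data. \textit{J. Amer. Statist. Assoc.} 115, 1960--1977.
\bibitem[Chen(2019)]{c19} Chen, R. Y. (2019). The Fourier transform method for volatility functional inference by asynchronous observations. arXiv:1911.02205.
\bibitem[Chong et al.(2024)]{chlrs24} Chong, C. H., Hoffmann, M., Liu, Y., Rosenbaum, M. and Szymanski, G. (2024). Statistical inference for rough volatility: central limit theorems. \textit{Ann. Appl. Probab.} 34. arXiv:2210.01216.
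\bibitem[Cl\'ement et al.(2013)]{cdg13} Cl\'ement, E., Delattre, S. and Gloter, A. (2013). An infinite dimensional convolution theorem with applications to the efficient estimation of the integrated volatility. \textit{Stochastic Process. Appl.} 123, 2500--2521.
\bibitem[Figueroa-L\'opez et al.(2024)]{fpw24} Figueroa-L\'opez, J. E., Pang, J. and Wu, B. (2024). Estimation of integrated volatility functionals with kernel spot volatility estimators. arXiv:2407.09759.
\bibitem[Guo(2026)]{g26} Guo, Y. (2026). A note on estimation of quarticity based on spot volatility. arXiv:2604.27665.
\bibitem[Gy\"ongy(1986)]{g86} Gy\"ongy, I. (1986). Mimicking the one-dimensional marginal distributions of processes having an It\^o differential. \textit{Probab. Theory Related Fields} 71, 501--516.
\bibitem[Hayashi and Yoshida(2005)]{hy05} Hayashi, T. and Yoshida, N. (2005). On covariance estimation of non-synchronously observed diffusion processes. \textit{Bernoulli} 11, 359--379.
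\bibitem[Hayashi and Yoshida(2011)]{hy11} Hayashi, T. and Yoshida, N. (2011). Nonsynchronous covariation process and limit theorems. \textit{Stochastic Process. Appl.} 121, 2416--2454.
\bibitem[Jacod(1997)]{j97} Jacod, J. (1997). On continuous conditional Gaussian martingales and stable convergence in law. \textit{S\'eminaire de Probabilit\'es XXXI}, 232--246.
\bibitem[Jacod and Rosenbaum(2013)]{jr13} Jacod, J. and Rosenbaum, M. (2013). Quarticity and other functionals of volatility: efficient estimation. \textit{Ann. Statist.} 41, 1462--1484.
\bibitem[Jacod and Shiryaev(2003)]{js03} Jacod, J. and Shiryaev, A. N. (2003). \textit{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.
\bibitem[Li and Liu(2021)]{ll21} Li, J. and Liu, Y. (2021). Efficient estimation of integrated volatility functionals under general volatility dynamics. \textit{Econometric Theory} 37, 664--707.
\bibitem[Li et al.(2019)]{llx19} Li, J., Liu, Y. and Xiu, D. (2019). Efficient estimation of integrated volatility functionals via multiscale jackknife. \textit{Ann. Statist.} 47, 156--176.
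\bibitem[Mykland and Zhang(2009)]{mz09} Mykland, P. A. and Zhang, L. (2009). Inference for continuous semimartingales observed at high frequency. \textit{Econometrica} 77, 1403--1445.
\bibitem[Ogihara(2015)]{o15} Ogihara, T. (2015). Local asymptotic mixed normality property for nonsynchronously observed diffusion processes. \textit{Bernoulli} 21, 2024--2072.
\bibitem[Ogihara and Yoshida(2014)]{oy14} Ogihara, T. and Yoshida, N. (2014). Quasi-likelihood analysis for nonsynchronously observed diffusion processes. \textit{Stochastic Process. Appl.} 124, 2954--3008.
\bibitem[Renault et al.(2017)]{rsw17} Renault, E., Sarisoy, C. and Werker, B. J. M. (2017). Efficient estimation of integrated volatility and related processes. \textit{Econometric Theory} 33, 439--478.
\bibitem[Robins et al.(2008)]{rltv08} Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. \textit{IMS Collections} 2, 335--421.
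\bibitem[van der Vaart and Wellner(1996)]{vw96} van der Vaart, A. W. and Wellner, J. A. (1996). \textit{Weak Convergence and Empirical Processes}. Springer.
\bibitem[Wang et al.(2008)]{wbcl08} Wang, L., Brown, L. D., Cai, T. T. and Levine, M. (2008). Effect of mean on variance function estimation in nonparametric regression. \textit{Ann. Statist.} 36, 646--664.
\end{thebibliography}
\end{document}
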